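\documentclass{amsart}
\usepackage{amssymb, a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Nonexistence of CMC discs]
{Nonexistence of discs with large constant mean curvature via loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A rectifiable Jordan curve in Euclidean $3$-space bounds discs of
 constant mean curvature $H$ for all small $H$. Heinz showed in 1969
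 that it bounds none for large $H$, provided that its area vector is
 not zero. We remove this hypothesis: every rectifiable Jordan curve in
 $\mathbb E^3$, $\mathbb S^3$ or $\mathbb H^3$ bounds discs of constant
 mean curvature and finite area only for a bounded set of values of
 $H$. Branch points are allowed. The same conclusion holds for annuli
 bounded by two curves of different lengths, and for the Dirichlet
 problem of the $H$-system with any $C^1$ boundary loop which is not
 tree-like. The bounds are expressed by the holonomy of the boundary
 curve, and they contain the inequality of Heinz as a limiting case.
\end{abstract}
\maketitle

\section*{Introduction}
 Surfaces of constant mean curvature (CMC) $H$ in Euclidean $3$-space
 $\mathbb E^3$ are the conformal solutions of the \textit{$H$-system}
$$
 \Delta x=2H\,x_u\times x_v .
$$
 This system carries two classical boundary value problems on the unit
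 disc. In the \textit{Plateau problem} one looks for a conformal
 solution which maps the unit circle monotonically onto a given curve.
 In the \textit{Dirichlet problem} the boundary map itself is
 prescribed and conformality is not required. Both problems are
 solvable for small $H$, by the work of E.~Heinz \cite{Heinz54},
 H.~Wente \cite{Wente} and S.~Hildebrandt \cite{Hildebrandt}. Second
 solutions were found by H.~Brezis and J.-M.~Coron \cite{BC} and by
 M.~Struwe \cite{Struwe}.

 For large $H$ the basic result is the nonexistence theorem of Heinz
 \cite{Heinz69}. Let $\gamma$ be a rectifiable Jordan curve with length
 $L$ and \textit{area vector}
 $\mathcal A=\frac12\oint_\gamma x\times\dd x$. If $\gamma$ bounds a
 CMC disc of finite area, then
\begin{equation*}
 2\,|H|\,|\mathcal A|\leq L. \tag{$*$}
\end{equation*}
 Related necessary conditions were given by R.~Gulliver
 \cite{Gulliver}. The inequality $(*)$ is sharp for circles. However,
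 it is void when $\mathcal A=0$, and this happens for instance for every
 curve with the rotational symmetry of the seam of a tennis ball.
 Thus the theorem of Heinz leaves open the following question:
 \textit{can a rectifiable Jordan curve bound CMC discs with
 arbitrarily large mean curvature?}

 For regular boundaries the Hopf differential gives an answer. If the
 disc is immersed and regular up to the boundary, then $H$ is a
 weighted average of the normal curvature of $\gamma$, see D.~Brander
 and R.~L\'opez \cite{BL}. Hence $|H|$ does not exceed the maximal
 curvature of $\gamma$. Recently the discs bounded by a round circle
 have even been classified, by J.~M.~Espinar \cite{Espinar}, by
 D.~Maximo and I.~Nunes \cite{MN}, and in the other space forms by
 L\'opez \cite{Lopez}. A curvature bound is not available for a curve
 which is only rectifiable, and it does not survive uniformly small
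 perturbations of the curve. Moreover, it relies on conformality. For
 the Dirichlet problem with $\mathcal A=0$ we know of no general
 nonexistence theorem, even for real analytic data.

 In this article we answer the question in the negative, in each of the
 space forms $\mathbb E^3$, $\mathbb S^3$ and $\mathbb H^3$. More
 precisely, we show that there is no solution for large $|H|$ in each of
 the following situations.
\begin{enumerate}
\item[(i)] The Plateau problem for discs of finite area, branch points
 allowed, and an arbitrary rectifiable Jordan curve
 (Theorem \ref{thm:disc}).
\item[(ii)] The Plateau problem for annuli of finite area and two
 rectifiable Jordan curves of different lengths
 (Theorem \ref{thm:annulus}).
\item[(iii)] The Dirichlet problem for any $C^1$ loop which does not
 factor through a tree, in particular for any immersed loop
 (Theorem \ref{thm:Dirichlet}).
\end{enumerate}
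 Examples show that the conditions on the boundary data in (ii) and
 (iii) cannot be omitted.

 Our starting point is the loop of flat connections of a CMC surface,
 which is familiar from K.~Uhlenbeck \cite{Uhlenbeck}, N.~Hitchin
 \cite{Hitchin} and A.~Bobenko \cite{Bobenko}. On a disc these
 connections have trivial holonomy. Along the boundary they depend on
 the unknown conormal of the surface. But after a rescaling of the
 spectral parameter, the conormal enters only with a coefficient of
 order $1/H$. What remains is a family $F_t(\gamma)\in\mathrm{SU}_2$,
 $t\in\R$, of holonomies which depend on the curve alone. In
 $\mathbb E^3$ we obtain in this way
$$
 \dist\bigl(\mathbf 1,F_t(\gamma)\bigr)\leq
 \bigl(|H|-\sqrt{H^2-t^2}\,\bigr)L\qquad(|t|\leq|H|),
$$
 and $(*)$ is the term of order $t^2$ of this inequality.

 It remains to show that the left hand side does not vanish
 identically. For this purpose we leave the unitary locus. For non-real
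 $t$ the holonomy moves a point of $\mathbb H^3$, and for large $t$ it
 produces a tree. Hyperbolic developments at large scale were
 introduced into the study of rectifiable paths by B.~Hambly and
 T.~Lyons \cite{HL}, see also \cite{LX}, \cite{BG}. They proved that a
 path is tree-like if all its iterated integrals vanish. Since we only
 control one family of $2\times2$ matrices, we give a direct proof of
 the auxiliary statement that we need. It combines their idea with the
 Phragm\'en--Lindel\"of theorem of L.~Ahlfors \cite{Ahlfors} and with the
 familiar degeneration of hyperbolic space to a real tree
 \cite{Bestvina}, \cite{Paulin}.

 The sections are arranged in the following way. Section \ref{sc:hol}
 introduces the holonomy of a curve, and section \ref{sc:flat} compares
 it with the flat connections of a solution. In section \ref{sc:growth}
 we study its growth for complex parameters. The nonexistence theorems
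 are proved in section \ref{sc:main}, and the last section contains
 examples. A lemma on the boundary behavior of surfaces of finite area
 is proved in the appendix.

\section{Holonomy of curves in space forms}\label{sc:hol}
\subsection{}
 We identify $\mathbb E^3$ with $\mathfrak{su}_2$ by
 $v\mapsto-\frac i2\sum_j v_j\sigma_j$, where $\sigma_j$ are the Pauli
 matrices. Then $[v,w]=v\times w$, and $v$ has the eigenvalues
 $\pm\frac i2|v|$. The norm $|v|$ induces a bi-invariant distance on
 $\mathrm{SU}_2$. For $g\in\mathrm{SU}_2$ we put
$$
 \vartheta(g)=\dist(\mathbf 1,g)\in[0,2\pi],
 \qquad\text{so that}\qquad \tr g=2\cos\bigl(\vartheta(g)/2\bigr).
$$
 The operator norm of a matrix $g$ is denoted by $\|g\|$. The space
 $\mathrm{SL}_2\C/\mathrm{SU}_2$ with base point $o$ is the hyperbolic
 space $\mathbb H^3$, and
\begin{equation}\label{eq:dist}
 \dist(o,g\cdot o)=2\log\|g\|,\qquad g\in\mathrm{SL}_2\C.
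\end{equation}

\subsection{}
 Let $M$ be the simply connected $3$-dimensional space form of
 curvature $c\in\{0,1,-1\}$. We fix a global oriented orthonormal frame
 on $M$. Its coframe $e$ and its Levi-Civita form $\omega$ are
 $\mathfrak{su}_2$-valued $1$-forms which satisfy
\begin{equation}\label{eq:structure}
 \dd e+[\omega\wedge e]=0,\qquad
 \dd\omega+\frac12[\omega\wedge\omega]=-\frac c2[e\wedge e].
\end{equation}
 For $c=0$ we take $e=\dd x$ and $\omega=0$. When coordinates are
 needed, we regard $\mathbb S^3$ as the unit sphere in $\R^4$ and
 $\mathbb H^3$ as the Poincar\'e ball in $\R^3$.

 Let $\gamma:[a,b]\to M$ be a continuous path of finite length and let
 $t\in\C$. The \textit{holonomy} $F_t(\gamma)\in\mathrm{SL}_2\C$ is the
 value at $b$ of the solution of
$$
 \dd F=F\,\gamma^*(\omega+te),\qquad F(a)=\mathbf 1 .
$$
 This is a Stieltjes equation, and it becomes an ordinary differential
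 equation with bounded coefficients in the arclength parameter. The
 holonomy is multiplicative under concatenation and invariant under
 weakly monotone changes of parameter. It is an entire function of $t$,
 with values in $\mathrm{SU}_2$ for $t\in\R$. For a closed curve we set
$$
 \vartheta_\gamma(t)=\vartheta\bigl(F_t(\gamma)\bigr),\qquad t\in\R .
$$
 This function does not depend on the base point or on the orientation
 of $\gamma$.

\begin{lemma}\label{lem:cont}
 Let $\gamma_k:[a,b]\to M$ be paths of bounded length which converge
 uniformly to $\gamma$. Then $F_t(\gamma_k)\to F_t(\gamma)$ for every
 $t\in\R$.
\end{lemma}
{\bf Proof}.
 In coordinates we write $\omega+te=\sum_j a_j\,\dd x_j$ with smooth
 coefficients. Put $B_k(s)=\int_a^s\gamma_k^*(\omega+te)$ and define $B$
 in the same way for $\gamma$. Then
$$
 B_k(s)-B(s)=\sum_j\int_a^s\bigl(a_j(\gamma_k)-a_j(\gamma)\bigr)\dd\gamma_{k,j}
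 +\sum_j\int_a^s a_j(\gamma)\,\dd(\gamma_{k,j}-\gamma_j).
$$
 An integration by parts in the second sum shows that $B_k\to B$
 uniformly. The corresponding solutions $F_k$ and $F$ are unitary and
 have uniformly bounded variation. Therefore
$$
 F_k(b)F(b)^{-1}-\mathbf 1=\int_a^b F_k\,\dd(B_k-B)\,F^{-1}
$$
 tends to zero, again by an integration by parts. $\Box$

\begin{lemma}\label{lem:closed}
 If $F_t(\gamma)$ is independent of $t\in\C$, then $\gamma(a)=\gamma(b)$.
\end{lemma}
{\bf Proof}.
 For $c=0$ the derivative of $F_t(\gamma)$ at $t=0$ is
 $\gamma(b)-\gamma(a)$. Let $c\neq0$. By \eqref{eq:structure} the
 connections $\omega\pm\sqrt c\,e$ are flat on $M$. Hence there are maps
 $g_\pm:M\to\mathrm{SL}_2\C$, equal to $\mathbf 1$ at a base point, with
 $g_\pm^{-1}\dd g_\pm=\omega\pm\sqrt c\,e$. We have
 $F_{\pm\sqrt c}(\gamma)=g_\pm(\gamma(a))^{-1}g_\pm(\gamma(b))$. So the
 assumption implies that $\Psi=g_+g_-^{-1}$ takes the same value at both
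 end points. It suffices to see that $\Psi$ is injective.

 For $c=1$ we have $\Psi^{-1}\dd\Psi=2\Ad(g_-)e$, so $\Psi$ is a local
 homothety to $\mathrm{SU}_2$. For $c=-1$ we have $\Psi=g_+g_+^*$, which
 represents the local isometry $p\mapsto g_+(p)\cdot o$ to
 $\mathbb H^3$. In both cases $\Psi$ is a covering of a simply connected
 space. $\Box$

\subsection{}
 A \textit{real tree} is a metric space in which any two points are
 joined by a unique arc, and this arc is isometric to an interval. We
 shall use the following characterization \cite[Chapter 3]{Evans}: a
 connected metric space $(T,\rho)$ is a real tree if and only if
\begin{equation}\label{eq:four}
 \rho_{12}+\rho_{34}\leq\max\{\rho_{13}+\rho_{24},\ \rho_{14}+\rho_{23}\},
 \qquad\rho_{jk}=\rho(p_j,p_k),
\end{equation}
 for all $p_1,\dots,p_4\in T$. The distance of $\mathbb H^3$ satisfies
 \eqref{eq:four} up to a universal additive constant
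 \cite[Chapter III.H]{BH}.

\begin{definition}[cf.\ \cite{HL}, \cite{BGLY}]
{\rm
 A closed curve $\gamma:S^1\to M$ is \textit{tree-like} if
 $\gamma=\phi\circ\pi$ with continuous maps $\pi:S^1\to T$ and
 $\phi:T\to M$, where $T$ is a real tree.
}
\end{definition}

\begin{lemma}\label{lem:tree}
 A locally injective path in a real tree is injective. In particular,
 Jordan curves and immersed closed curves are not tree-like.
\end{lemma}
{\bf Proof}.
 Suppose that $\pi$ is locally injective and $\pi(a)=\pi(b)$ with $a<b$.
 The distance from $\pi(a)$ to $\pi(s)$ attains its maximum over $[a,b]$
 at an interior point $s_0$. Near $s_0$ the path traces an arc which has
 $\pi(s_0)$ in its interior. Along an arc with arclength $\sigma$, the
 distance from a fixed point of a real tree has the form
 $|\sigma-\sigma_0|+\mathrm{const}$, and this has no interior maximum.
 This contradiction proves the first claim. The second one follows,
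 since $\pi$ is locally injective whenever $\phi\circ\pi$ is. $\Box$

\section{The loop of flat connections}\label{sc:flat}
\subsection{}
 Let $\Sigma$ be a Riemann surface with local coordinate $z=u+iv$ and
 Hodge operator $*\dd u=\dd v$, $*\dd v=-\dd u$. For a smooth map
 $x:\Sigma\to M$ we denote the pull-backs of $e$ and $\omega$ by the same
 letters.
\begin{definition}
{\rm
 The map $x$ is an \textit{$H$-map} if
\begin{equation}\label{eq:Hmap}
 \dd{*e}+[\omega\wedge *e]=H[e\wedge e].
\end{equation}
 A weakly conformal $H$-map is called an \textit{$H$-surface}.
}
\end{definition}
 Equation \eqref{eq:Hmap} says that $\nabla_ux_u+\nabla_vx_v=2H\,x_u\times x_v$.
 So an $H$-surface has mean curvature $H$ away from its branch points.
 A change of the orientation of $\Sigma$ changes the sign of $H$. From
 now on we assume $H>0$.

\begin{proposition}\label{prop:flat}
 Let $x$ be an $H$-map. Then $\alpha=\omega+te-\varepsilon\,{*e}$
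 satisfies $\dd\alpha+\frac12[\alpha\wedge\alpha]=0$ whenever
 $(\varepsilon-H)^2+t^2=H^2+c$.
\end{proposition}
{\bf Proof}.
 We have $[*e\wedge *e]=[e\wedge e]$ and $[e\wedge *e]=0$. Hence
 \eqref{eq:structure} and \eqref{eq:Hmap} give
$$
 \dd\alpha+\frac12[\alpha\wedge\alpha]
 =\frac12\bigl(t^2+\varepsilon^2-2\varepsilon H-c\bigr)[e\wedge e].
 \qquad\Box
$$

\subsection{}
 For $H^2+c>0$ the real solutions $(t,\varepsilon)$ form a circle, and
 we obtain the usual loop of flat $\mathrm{SU}_2$-connections. We shall
 only use the half of this circle which is given by
\begin{equation}\label{eq:eps}
 \varepsilon(t)=H-\sqrt{H^2+c-t^2},\qquad t\in\R,\quad t^2\leq H^2+c .
\end{equation}
 Multiplying by $H+\sqrt{H^2+c-t^2}$ we see that
\begin{equation}\label{eq:epsbound}
 |\varepsilon(t)|\leq\frac{|t^2-c|}{H}.
\end{equation}

\begin{proposition}\label{prop:compare}
 Let $x:\Sigma\to M$ be an $H$-map and let $t^2\leq H^2+c$. If $C_1$ and
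 $C_2$ are freely homotopic smooth closed curves in $\Sigma$, then
$$
 \bigl|\vartheta_{x\circ C_1}(t)-\vartheta_{x\circ C_2}(t)\bigr|
 \leq|\varepsilon(t)|\Bigl(\int_{C_1}|{*e}|+\int_{C_2}|{*e}|\Bigr).
$$
 In particular,
 $\vartheta_{x\circ C}(t)\leq|\varepsilon(t)|\int_C|{*e}|$ if $C$ is
 contractible.
\end{proposition}
{\bf Proof}.
 Along $C_j$ let $G$ and $F$ solve $\dd G=G\alpha$ and
 $\dd F=F(\omega+te)$ with initial value $\mathbf 1$, where
 $\varepsilon=\varepsilon(t)$. Then
 $\dd(GF^{-1})=-\varepsilon\,G\,(*e)\,F^{-1}$. Thus $GF^{-1}$ is a path
 in $\mathrm{SU}_2$ of length $|\varepsilon|\int_{C_j}|{*e}|$. So the end
 value $G_j$ of $G$ satisfies
$$
 \bigl|\vartheta(G_j)-\vartheta_{x\circ C_j}(t)\bigr|
 \leq|\varepsilon|\int_{C_j}|{*e}| .
$$
 Since $\alpha$ is flat, $G_1$ and $G_2$ are conjugate, and
 $\vartheta(G_1)=\vartheta(G_2)$. For the last statement we take a
 constant curve as $C_2$. $\Box$

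\medskip
 If $x$ is weakly conformal, then $\int_C|{*e}|$ is just the length of
 $x\circ C$.

\section{Growth of the holonomy for complex parameters}\label{sc:growth}
\subsection{}
 In this section no surface is involved. Let $\gamma:[0,\ell]\to M$ be
 parametrized by arclength. We write $F_t(s)=F_t(\gamma|_{[0,s]})$. For
 $s,s'\in[0,\ell]$ we put
$$
 d_{s,s'}(t)=2\log\|F_t(s)^{-1}F_t(s')\|,\qquad
 \rho(s,s')=\sup_{\im t>0}\frac{d_{s,s'}(t)}{\im t}.
$$
 By \eqref{eq:dist}, $d_{s,s'}(t)$ is the hyperbolic distance between
 $F_t(s)\cdot o$ and $F_t(s')\cdot o$. As a function of $t$ it is
 continuous, non-negative and subharmonic, and it vanishes on $\R$. We
 also need the path
$$
 \beta(s)=\int_0^s\Ad\bigl(F_0(\sigma)\bigr)\,e(\gamma'(\sigma))\,\dd\sigma
 \ \in\ \mathfrak{su}_2 ,
$$
 which satisfies $|\beta'|=1$ almost everywhere.

\begin{lemma}\label{lem:rho}
 The function $\rho$ is a pseudo-metric on $[0,\ell]$, and
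\begin{equation}\label{eq:rho}
 |\beta(s')-\beta(s)|\leq\rho(s,s')\leq|s'-s| .
\end{equation}
 If $\rho(s,s')=0$, then $\gamma(s)=\gamma(s')$.
\end{lemma}
{\bf Proof}.
 Symmetry and the triangle inequality are inherited from
 $\mathbb H^3$. The matrix $Y_t=F_tF_0^{-1}$ solves
 $Y_t'=t\,Y_t\beta'$. Since $F_0$ is unitary, we may replace $F_t$ by
 $Y_t$ in the definition of $d_{s,s'}$. The Hermitian part of $t\beta'$
 has the eigenvalues $\pm\frac12\im t$. Hence
 $d_{s,s'}(t)\leq|s'-s|\,\im t$ in the upper half plane. On the other
 hand, for $y\downarrow0$ we have
$$
 Y_{iy}(s)^{-1}Y_{iy}(s')=\mathbf 1+iy\bigl(\beta(s')-\beta(s)\bigr)+O(y^2).
$$
 The linear term is Hermitian and traceless, so that
 $d_{s,s'}(iy)=y\,|\beta(s')-\beta(s)|+O(y^2)$. This proves
 \eqref{eq:rho}.

 If $\rho(s,s')=0$, then the entire function $F_t(s)^{-1}F_t(s')$ takes
 values in $\mathrm{SU}_2$ on the upper half plane. Its inverse is then
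 both holomorphic and anti-holomorphic there. So it is constant, and
 Lemma \ref{lem:closed} applies. $\Box$

\medskip
 The supremum which defines $\rho$ can also be computed at infinity.
 This is a special case of the theorem of Ahlfors \cite{Ahlfors}, and we
 include the short proof.

\begin{lemma}\label{lem:Ahlfors}
 For all $s,s'$ we have
$$
 \rho(s,s')=\lim_{R\to\infty}m(R),\qquad
 m(R)=\frac{2}{\pi R}\int_0^\pi d_{s,s'}(Re^{i\varphi})\sin\varphi\,\dd\varphi .
$$
\end{lemma}
{\bf Proof}.
 The definition of $\rho$ gives $m(R)\leq\rho(s,s')$. Let $\im t>0$ and
 $R>|t|$. On the upper half disc of radius $R$, the subharmonic function
 $d_{s,s'}$ lies below the harmonic function with the same boundary
 values. These values vanish on the diameter. By odd reflection we get
\begin{align*}
 d_{s,s'}(t)&\leq\frac1{2\pi}\int_0^\pi
 \frac{4R\,(R^2-|t|^2)\,\im t\,\sin\varphi}
 {|Re^{i\varphi}-t|^2\,|Re^{-i\varphi}-t|^2}\,
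 d_{s,s'}(Re^{i\varphi})\,\dd\varphi\\
 &\leq\frac{R^2(R^2-|t|^2)}{(R-|t|)^4}\,m(R)\,\im t .
\end{align*}
 Hence $d_{s,s'}(t)/\im t\leq\liminf_{R\to\infty}m(R)$ for every such
 $t$. $\Box$

\subsection{}
 Let $T$ be the metric space obtained from $([0,\ell],\rho)$ by
 identifying points at distance zero. By \eqref{eq:rho} the projection
 $\pi:[0,\ell]\to T$ is continuous. It is a quotient map, since
 $[0,\ell]$ is compact. Thus Lemma \ref{lem:rho} yields a continuous map
 $\phi:T\to M$ with $\gamma=\phi\circ\pi$.

\begin{proposition}\label{prop:tree}
 The space $T$ is a real tree. If $\gamma$ is locally injective, then
 $\rho(0,\ell)=\ell$.
\end{proposition}
{\bf Proof}.
 Take $s_1,\dots,s_4\in[0,\ell]$, and write $d_{jk}=d_{s_j,s_k}$ and
 $\rho_{jk}=\rho(s_j,s_k)$. We apply the four point inequality of
 $\mathbb H^3$ to the points $F_t(s_j)\cdot o$. For $\im t>0$ and a
 universal constant $K$ it gives
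\begin{align*}
 d_{12}(t)+d_{34}(t)&\leq\max\{d_{13}(t)+d_{24}(t),\ d_{14}(t)+d_{23}(t)\}+K\\
 &\leq\max\{\rho_{13}+\rho_{24},\ \rho_{14}+\rho_{23}\}\,\im t+K .
\end{align*}
 We put $t=Re^{i\varphi}$, integrate against
 $\frac{2}{\pi R}\sin\varphi\,\dd\varphi$ and let $R\to\infty$. By Lemma
 \ref{lem:Ahlfors} we arrive at \eqref{eq:four}. Since $T$ is connected,
 it is a real tree.

 If $\gamma$ is locally injective, then so is $\pi$. By Lemma
 \ref{lem:tree} the path $\pi$ is injective, and so it runs
 monotonically through an isometric copy of an interval. For every
 partition $0=s_0<\dots<s_n=\ell$ we therefore have
$$
 \rho(0,\ell)=\sum_j\rho(s_{j-1},s_j)\geq\sum_j|\beta(s_j)-\beta(s_{j-1})| .
$$
 The supremum of the right hand side is the length of $\beta$, which is
 $\ell$. The opposite inequality is contained in \eqref{eq:rho}. $\Box$

\begin{corollary}\label{cor:nontrivial}
\mbox{}
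\begin{enumerate}
\item Let $\gamma$ be a closed rectifiable curve. If
 $\vartheta_\gamma(t)=0$ for all $t\in\R$, then $\gamma$ is tree-like.
\item Let $\gamma_1$ and $\gamma_2$ be locally injective closed
 rectifiable curves. If
 $\vartheta_{\gamma_1}(t)=\vartheta_{\gamma_2}(t)$ for all $t\in\R$, then
 they have the same length.
\end{enumerate}
\end{corollary}
{\bf Proof}.
 (1) We may assume that $\gamma$ is parametrized by arclength on
 $[0,L]$. By the identity theorem $F_t(\gamma)=\mathbf 1$ for all
 $t\in\C$. Thus $\rho(0,L)=0$, that is, $\pi$ is a closed curve in the
 real tree $T$.

 (2) Let $L_j$ be the length of $\gamma_j$ and put $P_j=F_t(\gamma_j)$.
 The traces of $P_1$ and $P_2$ agree for real $t$, hence for all $t$. For
 $\im t>0$, \eqref{eq:rho} gives $\|P_j\|\leq e^{L_j\im t/2}$. By the
 Cayley--Hamilton theorem $P_1^2=(\tr P_2)P_1-\mathbf 1$, and so
$$
 2\log\|P_1^2\|\leq(L_1+L_2)\,\im t+2\log3 .
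$$
 Now $P_1^2$ is the holonomy of the path which runs twice through
 $\gamma_1$. This path is locally injective and has length $2L_1$.
 Proposition \ref{prop:tree} and Lemma \ref{lem:Ahlfors} imply
 $2L_1\leq L_1+L_2$. By symmetry $L_1=L_2$. $\Box$

\section{Nonexistence theorems}\label{sc:main}
\subsection{}
 Let $\D$ be the unit disc, and let $C_r$ denote the circle $|z|=r$.
\begin{definition}
{\rm
 Let $\gamma$ be a closed rectifiable curve in $M$. An \textit{$H$-disc
 spanning $\gamma$} is a continuous map $x:\overline\D\to M$ such that
 $x|_\D$ is an $H$-surface of finite area and $x|_{\partial\D}$ is a
 weakly monotone parametrization of $\gamma$, in either direction. An
 \textit{$H$-annulus} spanning two curves is defined in the same way on
 a domain $\{r_0\leq|z|\leq1\}$, where $0<r_0<1$ is arbitrary.
}
\end{definition}

\begin{theorem}\label{thm:disc}
 Let $\gamma$ be a closed rectifiable curve of length $L$ in $M$. If
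 there is an $H$-disc spanning $\gamma$, then
\begin{equation}\label{eq:main}
 \vartheta_\gamma(t)\leq\bigl|H-\sqrt{H^2+c-t^2}\,\bigr|\,L
 \qquad\text{for all } t\in\R \text{ with } t^2\leq H^2+c .
\end{equation}
 If $\gamma$ is a Jordan curve, or more generally if it is not
 tree-like, then there is $t\in\R$ with $\vartheta_\gamma(t)>0$. For
 every such $t$, no $H$-disc spans $\gamma$ when
\begin{equation}\label{eq:bound}
 H>\max\Bigl\{\sqrt{|t^2-c|},\ \frac{|t^2-c|\,L}{\vartheta_\gamma(t)}\Bigr\}.
\end{equation}
\end{theorem}
{\bf Proof}.
 Let $x$ be an $H$-disc spanning $\gamma$. By Proposition
 \ref{prop:length} in the appendix there are radii $r_k\to1$ such that
 the lengths $L_k$ of the curves $x\circ C_{r_k}$ tend to $L$. These
 curves converge uniformly to $x|_{\partial\D}$. Proposition
 \ref{prop:compare} gives
 $\vartheta_{x\circ C_{r_k}}(t)\leq|\varepsilon(t)|L_k$, and by Lemma
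 \ref{lem:cont} we can pass to the limit. This proves \eqref{eq:main}.

 The existence of $t$ follows from Corollary \ref{cor:nontrivial} (1)
 and Lemma \ref{lem:tree}. If $H$ satisfies \eqref{eq:bound}, then
 $t^2\leq H^2+c$. By \eqref{eq:epsbound} the right hand side of
 \eqref{eq:main} is then smaller than $\vartheta_\gamma(t)$. So there is
 no $H$-disc. $\Box$

\medskip
 In contrast to a bound by the curvature of $\gamma$, the bound
 \eqref{eq:bound} is stable under uniform perturbations.

\begin{corollary}\label{cor:stable}
 Let $\gamma$ be a closed rectifiable curve which is not tree-like, and
 let $\Lambda>0$. Then there are $\eta>0$ and $H_0$ with the following
 property. If a closed curve of length at most $\Lambda$ has uniform
 distance less than $\eta$ from $\gamma$, then it is not spanned by an
 $H$-disc with $H>H_0$.
\end{corollary}
{\bf Proof}.
 Fix $t$ with $\vartheta_\gamma(t)>0$. By Lemma \ref{lem:cont}, all such
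 curves $\tilde\gamma$ satisfy
 $\vartheta_{\tilde\gamma}(t)\geq\vartheta_\gamma(t)/2$ if $\eta$ is
 small. Now we apply \eqref{eq:bound} to $\tilde\gamma$. $\Box$

\begin{corollary}\label{cor:Euclid}
 Let $\gamma$ be a closed curve of length $L>0$ in $\mathbb E^3$ which is
 spanned by an $H$-disc, and put $\delta(t)=\vartheta_\gamma(t)/L$. Then
\begin{equation}\label{eq:Euclid}
 2H\,\delta(t)\leq t^2+\delta(t)^2\qquad\text{for all } t>0 .
\end{equation}
 For $t\to0$ this becomes the inequality $(*)$ of Heinz.
\end{corollary}
{\bf Proof}.
 For $t\leq H$, \eqref{eq:main} reads $\sqrt{H^2-t^2}\leq H-\delta(t)$,
 and we take the square. For $t>H$ we use $2t\delta\leq t^2+\delta^2$.
 Picard iteration gives $F_t(\gamma)=\mathbf 1+t^2\mathcal A+O(t^3)$,
 because $\gamma$ is closed. Hence
 $\delta(t)=t^2|\mathcal A|/L+O(t^3)$. $\Box$

\subsection{}
 On an annulus the holonomy need not be trivial, but it is the same,
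 up to conjugation, at both boundary components.

\begin{theorem}\label{thm:annulus}
 Let $\gamma_1$ and $\gamma_2$ be rectifiable Jordan curves in $M$, or
 more generally locally injective closed rectifiable curves, with
 lengths $L_1\neq L_2$. Then there is $H_0$ such that no $H$-annulus with
 $H>H_0$ spans $\gamma_1$ and $\gamma_2$.
\end{theorem}
{\bf Proof}.
 By Corollary \ref{cor:nontrivial} (2) we can fix $t\in\R$ with
 $\vartheta_{\gamma_1}(t)\neq\vartheta_{\gamma_2}(t)$. Let $x$ be an
 $H$-annulus spanning the two curves, with $H^2+c\geq t^2$. We apply
 Proposition \ref{prop:length} to $x(z)$ and to $x(r_0/z)$. This gives
 concentric circles which approach the two boundary components, and
 whose images have lengths tending to $L_1$ and $L_2$. From Proposition
 \ref{prop:compare}, Lemma \ref{lem:cont} and \eqref{eq:epsbound} we
 obtain
$$
 \bigl|\vartheta_{\gamma_1}(t)-\vartheta_{\gamma_2}(t)\bigr|
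 \leq\frac{|t^2-c|\,(L_1+L_2)}{H}.
$$
 This bounds $H$, independently of the modulus of the annulus. $\Box$

\subsection{}
 Next we turn to the Dirichlet problem. Here the normal derivative is
 no longer controlled pointwise by the boundary data, but it is still
 controlled in the mean.

\begin{theorem}\label{thm:Dirichlet}
 Let $\gamma:\partial\D\to M$ be a $C^1$ map which is not tree-like. Then
 there is $H_0$ such that for $H>H_0$ there is no $H$-map
 $x\in C^\infty(\D)\cap C^1(\overline\D)$ with $x|_{\partial\D}=\gamma$.
 More precisely, every such $H$-map satisfies \eqref{eq:main} with $L$
 replaced by
$$
 L^*=\Bigl(2\pi\int_0^{2\pi}|\gamma_\theta|^2\,\dd\theta\Bigr)^{1/2}.
$$
\end{theorem}
{\bf Proof}.
 By \eqref{eq:Hmap} the tension field of $x$ is orthogonal to $x_u$ and
 $x_v$. Hence $\langle x_z,x_z\rangle$ is holomorphic, and
 $z^2\langle x_z,x_z\rangle$ has mean value zero on every circle $C_r$.
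 In polar coordinates the real part of this function is
 $\frac14(r^2|x_r|^2-|x_\theta|^2)$. Since
 $(*e)(\partial_\theta)=r\,e(\partial_r)$, it follows that
$$
 \int_{C_r}|{*e}|=\int_0^{2\pi}r|x_r|\,\dd\theta
 \leq\Bigl(2\pi\int_0^{2\pi}r^2|x_r|^2\,\dd\theta\Bigr)^{1/2}
 =\Bigl(2\pi\int_0^{2\pi}|x_\theta|^2\,\dd\theta\Bigr)^{1/2}.
$$
 The right hand side tends to $L^*$ as $r\to1$. Proposition
 \ref{prop:compare} and Lemma \ref{lem:cont} now give
 $\vartheta_\gamma(t)\leq|\varepsilon(t)|L^*$. We conclude as in the
 proof of Theorem \ref{thm:disc}. $\Box$

\begin{remark}
{\rm
 The method is limited in two ways. For a surface of positive genus the
 boundary holonomy is a product of commutators, and we get no
 condition. Also, the length of the boundary enters all our estimates.
 We do not know whether a Jordan curve of infinite length can bound
 $H$-discs of finite area for an unbounded set of values of $H$.
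}
\end{remark}

\section{Examples}\label{sc:Ex}
 In this section $M=\mathbb E^3$. We denote the standard basis by
 $E_1,E_2,E_3$ and put $\kappa=\sqrt{1+t^2}$.

\subsection{Circles}
 The unit circle has the tangent vector
 $\gamma'(s)=\Ad(\exp sE_3)E_1$. Therefore
$$
 F_t(s)=\exp\bigl(s(tE_1+E_3)\bigr)\exp(-sE_3),\qquad
 F_t(\gamma)=-\exp\bigl(2\pi(tE_1+E_3)\bigr).
$$
 For $0<t\leq\sqrt3$ we find $\delta(t)=\kappa-1$, and \eqref{eq:Euclid}
 becomes $H\leq\kappa$. For $t\to0$ we get $H\leq1$, with equality for
 the hemisphere.

\subsection{Curves near a figure eight}
 Let $\gamma$ consist of two tangent unit circles in a plane, traversed
 in opposite senses so that $\gamma$ is a $C^1$ immersion. Then $L=4\pi$
 and $\mathcal A=0$. From the previous example we get
$$
 F_t(\gamma)=\exp\bigl(2\pi(tE_1+E_3)\bigr)\exp\bigl(2\pi(tE_1-E_3)\bigr),
 \qquad
 \sin\frac{\vartheta_\gamma(t)}4=\frac{|t\sin\pi\kappa|}{\kappa}.
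$$
 For $t=3/4$ this gives
 $\delta=\frac1\pi\arcsin\frac{3}{5\sqrt2}=0.1394\dots$, and
 \eqref{eq:Euclid} yields $H<2.09$. By Lemma \ref{lem:cont} the same
 bound holds for all Jordan curves which are close enough to $\gamma$,
 uniformly and in length, however rough they are. It also holds for the
 Dirichlet problem if $\gamma$ is parametrized with constant speed,
 since then $L^*=L$.

\subsection{Nodoids}
 The condition $L_1\neq L_2$ in Theorem \ref{thm:annulus} cannot be
 omitted. For $H>0$ put $S=\sqrt{\sin^2\psi+4H^2}$, and rotate the curve
$$
 r(\psi)=\frac{\sin\psi+S}{2H},\qquad
 h(\psi)=\int_0^\psi\frac{r\sin\psi}{S}\,\dd\psi
$$
 about the $h$-axis. Its tangent vector is $(r/S)(\cos\psi,\sin\psi)$.
 So the principal curvatures are $S/r$ and $\sin\psi/r$, and their sum
 is $2H$. At $\psi=2\pi n$ the surface contains a unit circle at the
 height $n\,p(H)$, where
$$
 p(H)=\frac1{2H}\int_0^{2\pi}\frac{\sin^2\psi}{S}\,\dd\psi .
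$$
 The function $p$ decreases continuously from $\infty$ to $0$. Given
 $h_0>0$, the equations $n\,p(H_n)=h_0$ thus have solutions
 $H_n\to\infty$. Hence two coaxial unit circles at distance $h_0$ bound
 immersed annuli of arbitrarily large constant mean curvature.

\subsection{Tree-like boundary data}
 Let $\gamma$ be a smooth loop contained in a straight line. Its
 harmonic extension $x$ satisfies $x_u\times x_v=0$, so it is an $H$-map
 for every $H$. Thus tree-like loops have to be excluded in Theorem
 \ref{thm:Dirichlet}.

\appendix
\section{Length of curves near the boundary}
 The following fact allows us to work without any regularity at the
 boundary. For $H$-discs in $\mathbb E^3$, an estimate of this kind is
 already part of the argument of Heinz \cite{Heinz69}.

\begin{proposition}\label{prop:length}
 Let $x:\{r_0\leq|z|\leq1\}\to M$ be continuous and an $H$-surface of
 finite area in the interior. Assume that $x\circ C_1$ has finite length
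 $L$. Then there are radii $r_k\to1$ such that the length of
 $x\circ C_{r_k}$ tends to $L$.
\end{proposition}
{\bf Proof}.
 We use the coordinates of section \ref{sc:hol}. The image of $x$ is
 compact, so \eqref{eq:Hmap} implies
 $|\Delta x|\leq\mathrm{const}\cdot|\nabla x|^2$. This is integrable,
 because $x$ is weakly conformal and has finite area. We multiply $x$ by
 a radial cut-off function which equals $1$ near $C_1$. Thus we may
 assume that $x$ is a continuous vector valued function on
 $\overline\D$, smooth in $\D$, with $\Delta x\in L^1(\D)$.

 Green's formula on smaller discs and a passage to the limit give
 $x=h+w$. Here $h$ is the Poisson integral of the boundary values, and
$$
 w(z)=-\int_\D G(z,\zeta)\,\Delta x(\zeta)\,\dd A(\zeta),\qquad
 G(z,\zeta)=\frac1{4\pi}\log\Bigl(1+\frac{(1-|z|^2)(1-|\zeta|^2)}{|z-\zeta|^2}\Bigr).
$$
 Let $V_r(f)$ denote the Euclidean length of $f\circ C_r$. Since the
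 Poisson kernel is a probability density, $V_r(h)\leq V_1(x)$.

 The function $G(re^{i\theta},\zeta)$ is a monotone function of
 $\cos(\theta-\arg\zeta)$. With $a=1-r$ and $b=1-|\zeta|$, its variation
 in $\theta$ is therefore at most
$$
 2G(r,|\zeta|)\leq\frac1{2\pi}\log\Bigl(1+\frac{4ab}{(a-b)^2}\Bigr)
 =\frac1\pi\log\frac{a+b}{|a-b|}.
$$
 Averaging over $r$ we obtain
$$
 \frac1\eta\int_{1-\eta}^1V_r(w)\,\dd r\leq
 \frac1\pi\int_\D k\Bigl(\frac{\eta}{1-|\zeta|}\Bigr)|\Delta x(\zeta)|\,\dd A(\zeta),
 \qquad
 k(\sigma)=\frac1\sigma\int_0^\sigma\log\frac{1+s}{|1-s|}\,\dd s .
$$
 The function $k$ is bounded on $(0,\infty)$ and tends to $0$ as
 $\sigma\to0$. By dominated convergence the right hand side tends to $0$
 with $\eta$. Hence $V_{r_k}(w)\to0$ along some sequence $r_k\to1$, and
 $\limsup V_{r_k}(x)\leq V_1(x)$. Length is lower semicontinuous under
 uniform convergence, so $V_{r_k}(x)\to V_1(x)$. This settles the cases
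 $c=0$ and $c=1$.

 Lower semicontinuity on complementary arcs shows that the Euclidean
 lengths also converge on every subarc. The metric of the Poincar\'e ball
 differs from the Euclidean one by a continuous conformal factor. So
 the hyperbolic lengths converge as well. $\Box$

\end{document}
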